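\documentclass[11pt, reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{remark}[teo]{Remark}

\begin{document}
\title[Half Giroux torsion in an explicit Stein boundary]{Half Giroux torsion in the boundary of \\ an explicit Stein domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 We give a short proof of the theorem of Cavallo and Matkovi\v c that a Stein fillable contact structure on a Seifert fibred space over the sphere can contain separating half Giroux torsion. The filling and the layer are both given by formulas, and Gray stability connects the two.
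\end{abstract}

\maketitle

\section{Introduction}
A \emph{half Giroux torsion} layer in a contact 3-manifold is an embedded copy of
\[\big(T^2\times[0,\pi],\ \ker(\cos\tau\,\dd x+\sin\tau\,\dd y)\big),\]
and it is \emph{separating} when its middle torus is. Ghiggini conjectured that such a separating layer forces the contact invariant of a closed manifold to vanish, which would rule out Stein fillings. Min and Varvarezos \cite[Theorem 1.2]{MV} found counterexamples, leaving open their fillability and the case of Seifert fibred spaces \cite[Questions 1.7 and 1.11]{MV}. Fillable Seifert fibred examples were then found in \cite[Theorem 1.1]{CM}.

\begin{teo}[Cavallo--Matkovi\v c]
 \label{teo:main}
 Some Seifert fibred spaces over the sphere carry a Stein fillable contact structure with a separating half Giroux torsion layer.
\end{teo}

The proof in \cite{CM} starts from a contact surgery diagram. Fillability comes from converting the diagram into a planar open book and factorising the monodromy with daisy relations. The layer comes from convex surface theory: the structure is shown to be zero-twisting, the proof of \cite[Lemma 2.3]{ACM} provides a half convex torsion layer, and this is enlarged by a basic slice.

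Here we prove Theorem \ref{teo:main} without surgery, open books or convex surfaces. We start from a sublevel set of a plurisubharmonic function, so that fillability holds by construction, and we make the layer visible with the following deformation. Throughout, $\theta$ is the coordinate on $S^1=\R/2\pi\Z$, and forms on a surface $\Sigma$ are also viewed as forms on $\Sigma\times S^1$.

\begin{prop}
 \label{prop:path}
 Let $u$ be a smooth function and $\beta_0,\beta_1$ be $1$-forms on a closed oriented surface $\Sigma$, let $Z\subset\Sigma$ contain $u^{-1}(0)$, and let $\gamma$ be a $1$-form on $\Sigma\times S^1$ with $\dd\theta\wedge\dd\gamma=0$. Assume that
 \begin{enumerate}
  \item $u\,\dd\theta+\beta_0$ is a positive contact form everywhere, and $u\,\dd\theta+\beta_1$ is one at the points of $Z\times S^1$;
  \item $\gamma$ and $\dd\gamma$ vanish at the points of $Z\times S^1$, and $\gamma\wedge\dd\gamma>0$ at all other points.
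 \end{enumerate}
 Then, for all small $\delta>0$, a path of contact forms joins $u\,\dd\theta+\beta_0$ to
 \[\alpha_1=u\,(\dd\theta+\gamma)+\delta\beta_1.\]
 The path is invariant under every diffeomorphism which preserves $u,\dd\theta,\beta_0,\beta_1$ and $\gamma$.
\end{prop}

We will take $Z$ to be a separating annulus $\{|u|\leq1\}$ with angular coordinate $\varphi$, and $\beta_1=(u^2-1)\,\dd\varphi$ on $Z$. Across $Z$ the form $\alpha_1$ then turns from $-\dd\theta$ to $\dd\theta$, which is a half twist. No contact form $u\,\dd\theta+\beta$ on the whole of $\Sigma\times S^1$ looks like this over $Z$: since $\dd(\beta/u)>0$ on $\{u\geq1\}$, Stokes' theorem prevents $\beta$ from vanishing along $\{u=1\}$. The $\theta$-dependent term $\gamma$ removes this constraint, because it takes over the contact condition outside $Z$.

Proposition \ref{prop:path} combines classical ideas. The linearity of the contact condition for $u\,\dd\theta+\beta$ in $\beta$ underlies Lutz's classification of invariant contact structures \cite{Lutz}. Our $\gamma$ is modelled on the deformation $\dd\theta+t(\cos q\theta\,\dd x-\sin q\theta\,\dd y)$ of a foliation of $T^3$ used by Giroux \cite{Giroux}. Linear deformations of closed $1$-forms were studied in general by Dathe and Rukimbira \cite{DR}, and perturbations of confoliations by Eliashberg and Thurston \cite{ET}. The contact manifolds we start from are also of a familiar kind, see \cite{GS,Massot} for invariant structures and \cite{LvHMW} for fillings fibred by annuli. Our contribution is the direct way of finding the layer in them.

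We follow the notation of \cite{CM}: the Seifert fibred space $M(e_0;r_1,...,r_n)$ has $e_0\in\Z$ and $r_i\in(0,1)\cap\Q$, and its standard graph has central weight $e_0$ and legs given by the expansions of the numbers $-\frac1{r_i}$ as continued fractions with entries at most $-2$. Our example lives on $M'=M(-2;\frac23,\frac23,\frac13,\frac13)$, the same manifold as theirs. Surgery along fibres, an idea we take from them, recovers the whole family of manifolds in \cite[Proposition 2.2]{CM}.

\begin{prop}
 \label{prop:family}
 Suppose that the standard graph of $M=M(-2;r_1,...,r_n)$ is obtained from that of $M'$ by lengthening legs and adding new ones. Then $M$ carries a Stein fillable contact structure with separating half Giroux torsion.
\end{prop}

Apart from $M'$, these manifolds have $-2+\sum r_i>0$, so they are rational homology spheres. The proof of Theorem \ref{teo:main} also extends to the surface bundles $M(s_1,...,s_k):=M(-k;s_1,...,s_k,1-s_1,...,1-s_k)$.

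\begin{teo}
 \label{teo:bundles}
 Every $M(s_1,...,s_k)$ with $k\geq2$, other than $M(\frac12,\frac12)$, carries a Stein fillable contact structure with separating half Giroux torsion.
\end{teo}

\begin{remark}
 In \cite[Theorem 1.6]{CM} this is stated when no $s_i$ equals $\frac12$; we need no such assumption. On the other hand, that theorem also covers the graphs which contain that of $M(s_1,...,s_k)$, while we treat such extensions only for $M'$. We do not address the results of \cite{CM} on planarity and on convex torsion.
\end{remark}

\subsection*{AI statement} {\small This note was written by an AI system.}

\section{Proofs}
We use two standard facts, with the convention $\dd^c\Phi=-\dd\Phi\circ J$. If $\Phi$ is an exhausting strictly plurisubharmonic function on a complex surface, then the surface is Stein \cite{Grauert}, and for a regular value $c$ the domain $\{\Phi\leq c\}$ is a Stein filling of the positive contact structure $\ker\dd^c\Phi$ on its boundary. On a closed manifold, contact structures joined by a path of contact forms are isotopic \cite{Gray}.

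\begin{proof}[Proof of Proposition \ref{prop:path}]
 For a $1$-form $\beta$ on $\Sigma$ we have $\beta\wedge\dd\beta=0$, so
 \[V(\beta):=(u\,\dd\theta+\beta)\wedge\dd(u\,\dd\theta+\beta)=(u\,\dd\beta+\beta\wedge\dd u)\wedge\dd\theta\]
 is linear in $\beta$. We can therefore rescale $\beta_0$ to $\delta\beta_0$ through contact forms. We continue along the segment
 \[\alpha_t=u\,(\dd\theta+t\gamma)+\delta\beta_t,\qquad\beta_t=(1-t)\beta_0+t\beta_1,\qquad t\in[0,1].\]
 As $\dd\theta\wedge\dd\gamma=0$, we have $\alpha_t\wedge\dd\alpha_t=P+\delta Q$ with
 \[P=t^2u^2\,\gamma\wedge\dd\gamma\qquad\text{and}\qquad Q=V(\beta_t)+t\big(u\gamma\wedge\dd\beta_t+\beta_t\wedge\dd(u\gamma)\big).\]
 Divide by a volume form to view $P$ and $Q$ as functions on $[0,1]\times\Sigma\times S^1$. Then $P\geq0$, and $P$ vanishes only where $t=0$ or over $Z$. At these points $Q=(1-t)V(\beta_0)+tV(\beta_1)>0$. Hence $P$ is bounded away from zero on the compact set $\{Q\leq0\}$, and $P+\delta Q>0$ everywhere once $\delta$ is small.
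\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:main}]
 \emph{The filling.} Let $\zeta=e^{2\pi i/3}$ and $E=\C/\Z[\zeta]$. The Weierstrass functions $(\wp,\wp')$ embed $E\setminus\{0\}$ properly in $\C^2$, so $\psi=|\wp|^2+|\wp'|^2$ is exhausting and strictly subharmonic; moreover, $\psi(\zeta z)=\psi(z)$. Write $w=e^{u+i\theta}\in\C^*$. The function
 \[\Phi(z,w)=\psi(z)+u^2\qquad\text{on }(E\setminus\{0\})\times\C^*\]
 is exhausting, strictly plurisubharmonic, and invariant under the free action of $\Z/3$ generated by $\sigma(z,w)=(\zeta z,\zeta w)$.

 Near $0\in E$ write $z=\rho e^{i\varphi}$. The function $\rho^6\psi$ is smooth and positive at $0$, so $\partial_\rho\psi<0$ on a small punctured disc. Fix $c$ so large that $\{\psi\geq c-9\}$ lies in this disc. Then $c$ is a regular value of $\Phi$, with level set $\Sigma\times S^1$, where
 \[\Sigma=\{(z,u):\psi(z)+u^2=c\}\]
 is the double of the one-holed torus $\{\psi\leq c\}$. Thus $\{\Phi\leq c\}/\sigma$ is a Stein filling of $Y=(\Sigma\times S^1)/\sigma$ with the contact form
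 \[\tfrac12\dd^c\Phi=u\,\dd\theta+\beta_0,\qquad\beta_0=\tfrac12\dd^c\psi.\]
 The $\theta$-circles give a Seifert fibration of $Y$. The quotient of $E$ by $\zeta$ is a sphere with three cone points of order $3$, one of which is $0$. The base of $Y$ is therefore the double of a disc with two cone points, which is a sphere.

 \emph{The deformation.} The projection $\Sigma\to E$ preserves orientation where $u>0$ and reverses it where $u<0$. Since $\partial_\rho\psi<0$, the neck $N=\{|u|\leq3\}\subset\Sigma$ is an annulus with coordinates $(u,\varphi)$, on which $\partial\rho/\partial u$ has the sign of $u$. In particular $\dd u\wedge\dd\varphi>0$. Let $Z=\{|u|\leq1\}$. Choose a smooth even function $\chi=\chi(u)$ which vanishes exactly on $[-1,1]$, is non-decreasing in $|u|$, and equals $1$ for $|u|\geq2$. On $N$ put
 \[\beta_1=(1-\chi)(u^2-1)\,\dd\varphi\qquad\text{and}\qquad\omega=\omega_1+i\omega_2=\dd(\chi z),\]
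 and extend these forms to $\Sigma$ by $0$ and by $\dd z$ respectively. On $Z$ we have
 \[u\,\dd\beta_1+\beta_1\wedge\dd u=(1+u^2)\,\dd u\wedge\dd\varphi>0,\]
 which gives condition (1) of Proposition \ref{prop:path}.

 The form $\omega$ is closed and vanishes on $Z$. Outside $Z$ the $2$-form $\omega_1\wedge\omega_2$ has the sign of $u$: off $N$ it is the pull-back of the area form of $E$, and on $N$ it equals $\chi\rho\,\partial_u(\chi\rho)\,\dd u\wedge\dd\varphi$. Set $q=2$ where $u\geq0$ and $q=-1$ where $u<0$, and define
 \[\gamma=\operatorname{Re}(e^{iq\theta}\omega)=\cos(q\theta)\,\omega_1-\sin(q\theta)\,\omega_2.\]
 This form is smooth, as it vanishes over $Z$, and
 \[\dd\gamma=-q\,\dd\theta\wedge\big(\sin(q\theta)\,\omega_1+\cos(q\theta)\,\omega_2\big),\qquad\gamma\wedge\dd\gamma=q\,\omega_1\wedge\omega_2\wedge\dd\theta.\]
 So $\dd\theta\wedge\dd\gamma=0$, and condition (2) holds because $q$ has the sign of $u$. Finally, $\sigma$ preserves $u,\dd\theta,\beta_0$ and $\beta_1$, and it preserves $\gamma$ because $\sigma^*\omega=\zeta\omega$ and $q\equiv-1\pmod3$. The path of Proposition \ref{prop:path} thus descends to $Y$, and $(Y,\ker\alpha_1)$ is Stein fillable by Gray stability.

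 \emph{The layer.} Over $Z$ we have $\alpha_1=u\,\dd\theta+\delta(u^2-1)\,\dd\varphi$, and $\sigma$ adds $\frac{2\pi}3$ to both $\theta$ and $\varphi$. Hence $x=3\theta$, $y=\theta-\varphi$ and $u$ identify $(Z\times S^1)/\sigma$ with $T^2\times[-1,1]$, where
 \[\alpha_1=f(u)\,\dd x+g(u)\,\dd y,\qquad g=\delta(1-u^2),\qquad f=\tfrac13(u-g).\]
 The contact condition says that the argument $\tau(u)$ of the vector $(f,g)$ has nowhere vanishing derivative. This vector runs in the upper half-plane from $(-\frac13,0)$ to $(\frac13,0)$, so $\tau$ is a diffeomorphism from $[-1,1]$ onto $[0,\pi]$. As $\alpha_1$ is a positive multiple of $\cos\tau\,\dd x+\sin\tau\,\dd y$, we have found a half Giroux torsion layer. It separates $\{u>1\}$ from $\{u<-1\}$.
\end{proof}

This completes the proof of the main theorem. Omitting the quotient by $\sigma$ gives a further example, on the product of a genus two surface and a circle. We now turn to the two families, keeping the notation above.

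\begin{proof}[Proof of Proposition \ref{prop:family}]
 We first check that $Y=M'$. The map $z\mapsto-z$ exchanges the two singular fibres in $\{u>0\}$, so they have the same invariant $s\in\{\frac13,\frac23\}$. The map $u\mapsto-u$ reverses orientation, so the other two have invariant $1-s$. The Euler number vanishes because the fibration is covered by a product, whence $e_0=-2$.

 Next we make the fibres outside the neck Legendrian. Choose a smooth $\kappa=\kappa(u)$ equal to $0$ for $|u|\leq2$ and to $1$ for $|u|\geq3$, and let $\widetilde\gamma=R\gamma-\kappa\,\dd\theta$ for a constant $R$. Then $\dd\theta\wedge\dd\widetilde\gamma=0$ and
 \[\widetilde\gamma\wedge\dd\widetilde\gamma=R^2\,\gamma\wedge\dd\gamma-R\,\gamma\wedge\dd\kappa\wedge\dd\theta.\]
 The support of $\kappa$ in $\Sigma$ is compact and disjoint from $Z$, so for large $R$ we may use $\widetilde\gamma$ in place of $\gamma$ in the previous proof. The resulting Stein fillable structure contains the layer, and over $\{|u|\geq3\}$ it equals $\ker\operatorname{Re}(e^{iq\theta}\dd z)$. In this part of $\Sigma\times S^1$ the $\theta$-circles are Legendrian, with contact framing $-|q|$ relative to the product framing.

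 Let $L\subset Y$ be a singular fibre, or a regular fibre in $\{u<-3\}$. We compute the slope of the nearby fibres, as a surgery coefficient on $L$, in two framings. In the contact framing it is $\frac{|q|}3$ if $L$ is singular and $|q|=1$ if $L$ is regular, so it lies in $(0,1]$. In the surgery diagram of the standard graph, $L$ is a meridian of the last unknot of a leg $[-3]$ or $[-2,-2]$, or of the central unknot. In its $0$-framing the slope is respectively $-\frac13$, $-\frac23$ or $0$, so it lies in $(-1,0]$. The two slopes differ by an integer, which must then be $1$. Thus a coefficient $a$ in the diagram is the coefficient $a+1$ in the contact framing.

 Attaching a chain with weights $m_1,...,m_j\leq-2$ to the end of a leg, or to the central vertex, amounts to surgery on such a fibre $L$ with coefficient $a=[m_1,...,m_j]<-1$. So $M$ is obtained by surgeries on disjoint Legendrian fibres, with negative coefficients in the contact framing. Any such surgery can be performed as Legendrian surgery on a link in a small neighbourhood of the knot \cite{DG}, and Legendrian surgery preserves Stein fillability \cite{Eliashberg,Gompf}. The layer is untouched, and it still separates.
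\end{proof}

For the surface bundles we replace $E$ by another curve with a cyclic symmetry, and $\dd z$ by a holomorphic eigenform.

\begin{proof}[Proof of Theorem \ref{teo:bundles}]
 Replacing $s_2$ by $1-s_2$ does not change the manifold, so when $k=2$ we may assume that $s_1+s_2\neq1$. Let $m$ be the least common denominator of the $s_j$, and let $\zeta=e^{2\pi i/m}$. Let $C\to\C\mathrm P^1$ be the connected branched cover with deck group $\langle h\rangle\cong\Z/m$ whose monodromy around the point $j\in\{1,...,k\}$ is $h^{ms_j}$, and which is unbranched over the rest of $\C$. It has at least three branch points, since $\infty$ is one when $k=2$. A cyclic cover of genus zero has only two, so $C$ has positive genus. Hence there is a holomorphic $1$-form $\nu\neq0$ on $C$ with $h^*\nu=\zeta^b\nu$ for some $b\in\Z$.

 Let $S\subset C$ be the orbit lying over $\infty$. Around each point of $S$ choose a centred holomorphic coordinate $z=\rho e^{i\varphi}$ with $\nu=\dd(z^\ell)$, where $\ell\geq1$. Since $h^*(z^\ell)=\zeta^bz^\ell$, the map $h$ is a rotation in these coordinates. Take a closed algebraic embedding $F$ of the affine curve $C\setminus S$ in an affine space, and put $\psi=\sum_{j=1}^m|F\circ h^j|^2$. This is an invariant, exhausting, strictly subharmonic function, and $\rho^{2d}\psi$ is smooth and positive near $S$ for some $d\geq1$.

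 Define $\Phi,\Sigma,N$ and $Y$ as before, using $\sigma(p,w)=(h(p),\zeta w)$. The base of $Y$ is the double of a disc with $k$ cone points. The flat connection $\dd\theta$ has holonomy $\pm2\pi s_j$ around the $j$-th one, with a sign independent of $j$. So the Seifert invariants are $s_1,...,s_k$ on one half and $1-s_1,...,1-s_k$ on the other. The Euler number is zero, and therefore $Y=M(s_1,...,s_k)$.

 The neck $N$ now consists of one annulus for each point of $S$. Let $\omega$ be $\dd(\chi z^\ell)$ on $N$ and $\nu$ elsewhere, and add to $Z=\{|u|\leq1\}$ the zeros of $\nu$ in $\Sigma$, all of which lie outside $N$. As before, $\omega$ vanishes on $Z$ and $\omega_1\wedge\omega_2$ has the sign of $u$ elsewhere. On each half choose an integer $q\equiv-b\pmod m$ with the sign of $u$. Then $\gamma=\operatorname{Re}(e^{iq\theta}\omega)$ is invariant, and it satisfies $\dd\theta\wedge\dd\gamma=0$ and condition (2). The form $\beta_1=(1-\chi)(u^2-1)\,\dd\varphi+\chi\beta_0$ satisfies condition (1), as it equals $\beta_0$ near the added points. Hence $(Y,\ker\alpha_1)$ is Stein fillable.

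 Finally, $\sigma$ permutes the components of $\{|u|\leq1\}\times S^1$ transitively, and the stabiliser of a component acts on it by translations in $(\theta,\varphi)$. The quotient is a single separating $T^2\times[-1,1]$. Choose linear coordinates $(x,y)$ on $T^2$ with $\dd x$ a positive multiple of $\dd\theta$. Up to changing the sign of $y$, we have $\alpha_1=f(u)\,\dd x+g(u)\,\dd y$ with $g$ a positive multiple of $1-u^2$ and $f(-1)<0<f(1)$. As in the proof of Theorem \ref{teo:main}, this is a half Giroux torsion layer.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ACM} A. Alfieri, A. Cavallo and I. Matkovi\v c, \emph{Brieskorn spheres and rational homology ball symplectic fillings}, arXiv:2605.13812.
\bibitem{CM} A. Cavallo and I. Matkovi\v c, \emph{Stein fillable contact structures with half Giroux torsion}, arXiv:2610.24922.
\bibitem{DR} H. Dathe and P. Rukimbira, \emph{Foliations and contact structures}, Adv. Geom. \textbf{4} (2004), 75--81.
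\bibitem{DG} F. Ding and H. Geiges, \emph{A Legendrian surgery presentation of contact $3$-manifolds}, Math. Proc. Cambridge Philos. Soc. \textbf{136} (2004), 583--598.
\bibitem{Eliashberg} Y. Eliashberg, \emph{Topological characterization of Stein manifolds of dimension $>2$}, Internat. J. Math. \textbf{1} (1990), 29--46.
\bibitem{ET} Y. Eliashberg and W. Thurston, \emph{Confoliations}, University Lecture Series 13, Amer. Math. Soc., 1998.
\bibitem{GS} H. Geiges and A. Stipsicz, \emph{Contact structures on product five-manifolds and fibre sums along circles}, arXiv:0906.5242.
\bibitem{Giroux} E. Giroux, \emph{Une structure de contact, m\^eme tendue, est plus ou moins tordue}, Ann. Sci. \'Ecole Norm. Sup. \textbf{27} (1994), 697--705.
\bibitem{Gompf} R. Gompf, \emph{Handlebody construction of Stein surfaces}, Ann. of Math. \textbf{148} (1998), 619--693.
\bibitem{Grauert} H. Grauert, \emph{On Levi's problem and the imbedding of real-analytic manifolds}, Ann. of Math. \textbf{68} (1958), 460--472.
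\bibitem{Gray} J. Gray, \emph{Some global properties of contact structures}, Ann. of Math. \textbf{69} (1959), 421--450.
\bibitem{LvHMW} S. Lisi, J. Van Horn-Morris and C. Wendl, \emph{On symplectic fillings of spinal open book decompositions I: Geometric constructions}, arXiv:1810.12017.
\bibitem{Lutz} R. Lutz, \emph{Structures de contact sur les fibr\'es principaux en cercles de dimension trois}, Ann. Inst. Fourier \textbf{27} (1977), no. 3, 1--15.
\bibitem{Massot} P. Massot, \emph{Infinitely many universally tight torsion free contact structures with vanishing Ozsv\'ath--Szab\'o contact invariants}, arXiv:0912.5107.
\bibitem{MV} H. Min and K. Varvarezos, \emph{Bordered contact invariants and half Giroux torsion}, arXiv:2506.14050.
\end{thebibliography}

\end{document}
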